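\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\T{{\mathbb T^d}}
\def\d{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Monotonicity and the relaxation-time limit]{Monotonicity of the collision term and the relaxation-time limit of quantum hydrodynamics without a lower bound on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the collision term of the quantum hydrodynamics (QHD) system acts monotonically on the wave function, and we use this to study the relaxation-time limit for large data on the torus in dimension $d\le3$.

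For potential flows we prove an $H^2$ estimate that depends neither on the relaxation time nor on the minimum of the density. It yields convergence to the quantum drift-diffusion (QDD) equation for as long as the density does not actually vanish.

To pass through vacuum we restrict the Schr\"odinger--Langevin equation to the half-plane where its logarithm is principal. The constrained problem is globally well posed in the energy space, with stability uniform in the relaxation time. Its solutions converge for all times to the unique entropy solution of the QDD equation, and the reaction of the constraint tends to zero. No smallness, positivity or preparation of the data is needed. In dimension one, or for prepared data, the QHD system holds exactly on every compact subset of the positivity set of the limit, once the relaxation time is small.
\end{abstract}
\maketitle

\section{Introduction}

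This paper concerns the collisional quantum hydrodynamic (QHD) system on $\T=\mathbf R^d/\mathbf Z^d$, $1\le d\le3$. We write it directly in the diffusive scaling,
\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\d_t\rho+\diver J=0,\\
&\tau^2\d_tJ+\tau^2\diver\Big(\frac{J\otimes J}{\rho}\Big)+\nabla p(\rho)+\rho\nabla V
=\frac12\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)-J,\\
&-\Delta V=\rho-\mathcal C(x).
\end{aligned}\right.
\end{equation}
Here $\rho$ and $J$ are the charge and current densities, $p$ is the pressure, $\mathcal C$ is the doping profile, and $0<\tau\le1$ is the relaxation time. Setting $\tau=0$ gives the quantum drift-diffusion (QDD) equation
\begin{equation}\label{eq:QDD}
\d_t\bar\rho+\diver\bar J=0,\qquad
\bar J=\tfrac14\nabla\Delta\bar\rho-\diver(\nabla\sqrt{\bar\rho}\otimes\nabla\sqrt{\bar\rho})-\nabla p(\bar\rho)-\bar\rho\nabla\bar V .
\end{equation}

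J\"ungel, Li and Matsumura \cite{JLM} justified this limit for smooth solutions near a constant state. Lattanzio and Tzavaras \cite{LT} treated weak solutions by relative energy, assuming that the limit is smooth and positive. Antonelli, Marcati and Zheng \cite{AMZ} made no assumption on the limit and obtained the rate $O(\tau)$ for $d=1$, under a restriction on the energy which forces $\rho\ge\delta>0$. Zheng \cite{Z} extended this to $d=2$ under a related restriction. The initial layer is described in \cite{AMZ2} for $d\le3$, assuming uniform bounds in $H^9$ and $\rho\geq\delta$. The constants in \cite{AMZ,Z,AMZ2} depend on $\delta$. Vacuum can be handled when viscosity is added \cite{ACLS}, by means of the BD entropy, which has no counterpart for \eqref{eq:QHD}.

Our purpose is to give estimates for the inviscid problem that do not involve a lower bound on the density, and to use them to pass to the limit across vacuum.

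\subsection{Physical framework and the Schr\"odinger--Langevin equation}

Throughout the paper we assume
\begin{equation}\label{eq:H}
p\in C([0,\infty))\cap C^\infty((0,\infty)),\quad p(0)=0,\quad |p'|\le L,\qquad \mathcal C\in L^2(\T).
\end{equation}
This includes the pressureless case and the isothermal law used in semiconductor modeling. The internal energy $f$ satisfies $p=\rho f'-f$ and $f(0)=0$. We normalize $V$ to have zero mean. In order to compare solutions with different masses, we subtract the mean from the right-hand side of the Poisson equation. We write $W=f'(\rho)+V$.

Potential flows of \eqref{eq:QHD} correspond, through
\begin{equation}\label{eq:mad}
\psi=\sqrt\rho\,e^{iS},\qquad J=\tau^{-1}\IM(\psi^*\nabla\psi),
\end{equation}
to solutions of Kostin's Schr\"odinger--Langevin equation \cite{K}
\begin{equation}\label{eq:SL}
\d_t\psi=\mathcal F_\tau(\psi):=\frac{i}{2\tau}\Delta\psi-\frac i\tau\Big(\frac S\tau+W\Big)\psi .
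\end{equation}
The energy is
\begin{equation}\label{eq:en}
E(\psi)=\int_\T\tfrac12|\nabla\psi|^2+f(\rho)+\tfrac12|\nabla V|^2\,dx .
\end{equation}
The Cauchy problem for \eqref{eq:SL} has been studied for $\psi$ bounded away from zero \cite{JMR,CF,AMZ,Z}, where $S\psi$ is a smooth function of $\psi$.

We exploit instead the sign of this term. For two solutions with $W=0$,
\begin{equation}\label{eq:key}
\frac{d}{dt}\|\psi_1-\psi_2\|_{L^2}^2=-\frac{2}{\tau^2}\int_\T|\psi_1||\psi_2|\,(S_1-S_2)\sin(S_1-S_2)\,dx .
\end{equation}
So the flow is a contraction as long as $|S_1-S_2|\le\pi$. Comparing a solution with its small time translates, we find that $\|\d_t\psi\|_{L^2}$ decreases, however large the phase is. This quantity will replace the higher order functional of \cite{AMZ}, whose derivative contains a term that is singular at vacuum. Identity \eqref{eq:key} is a counterpart, for $\tau>0$, of the monotonicity of the QDD operator in the variable $\sqrt{\bar\rho}$, on which the work of Fischer \cite{F} and of Matthes, Savar\'e and Schlichting \cite{MSS} is based.

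\subsection{Main result: relaxation-time limit up to vacuum}

We call a family of data \emph{prepared} if
\begin{equation}\label{eq:prep}
\|\psi_{0,\tau}\|_{H^2}+\|\mathcal F_\tau(\psi_{0,\tau})\|_{L^2}\le K
\end{equation}
for some constant $K$, which may be arbitrarily large. We shall prove that, for every $\sqrt{\rho_0}\in H^1$, equation \eqref{eq:QDD} has a unique global entropy solution $\bar\rho$ (Definition \ref{def:ent}), and that it is a distributional solution. Let $T_*\in[0,\infty]$ be the supremum of the times $T$ such that $\bar\rho$ is bounded away from zero on $[0,T]\times\T$.

\begin{thm}[Uniform estimates and limit up to vacuum]\label{thm:1}
Let $\psi_{0,\tau}=\sqrt{\rho_{0,\tau}}\,e^{iS_{0,\tau}}$ be prepared data, with $\rho_{0,\tau}>0$, $S_{0,\tau}\in H^2(\T;\mathbf R)$ and $\sqrt{\rho_{0,\tau}}\to\sqrt{\rho_0}$ in $L^2$. Let $\psi_\tau$ be the maximal vacuum-free solution of \eqref{eq:SL}, defined on $[0,T_\tau)$.
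\begin{itemize}
\item[(1)] For $t<\min\{T,T_\tau\}$,
\begin{equation}\label{eq:unif}
\|\psi_\tau(t)\|_{H^2}+\|\d_t\psi_\tau(t)\|_{L^2}+\|J_\tau/\sqrt{\rho_\tau}\|_{L^2}+\tau^{-1}\|\sqrt{\rho_\tau}\,S_\tau\|_{L^2}\le C(K,T).
\end{equation}
The constant depends neither on $\tau$ nor on $\min\rho_\tau$. If $T_\tau<\infty$, then $\min_x\rho_\tau\to0$ as $t\to T_\tau$.
\item[(2)] If $T_\tau>T$ along a sequence $\tau\to0$, then along it $\rho_\tau\to\bar\rho$ uniformly on $[0,T]\times\T$, and $J_\tau\to\bar J$ in distributions.
\item[(3)] $\liminf_{\tau\to0}T_\tau\ge T_*$.
\end{itemize}
If $\mathcal C$ is smooth, then (2) and (3) also hold, without \eqref{eq:prep}, for any fixed smooth $\rho_0>0$ and $S_0$. In this case (1) holds after a time $O(\tau)$.
\end{thm}

Thus, for large smooth data, a lower bound $\rho_\tau\ge\delta$ holds on $[0,T]$ for small $\tau$ if and only if $\bar\rho$ is bounded away from zero there. Such a bound is not needed for convergence.

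\subsection{Main result: global well-posedness}

To go beyond $T_\tau$ one has to say what $S$ is. Kostin's expression $S=\frac1{2i}\log(\psi/\psi^*)$, with the principal logarithm, is an argument of $\psi$ in the half-plane $\RE\psi>0$. A half-plane is also the widest sector in which the integrand in \eqref{eq:key} has a sign. We therefore impose it as a unilateral constraint:
\begin{equation}\label{eq:SLc}
\d_t\psi=\mathcal F_\tau(\psi)+\eta,\qquad \RE\psi\ge0,\qquad \eta\ge0,\qquad \|\psi(t)\|_{L^2}=\|\psi_0\|_{L^2}.
\end{equation}
Here $S=\Arg\psi\in[-\frac\pi2,\frac\pi2]$, and the reaction $\eta$ is an unknown measure. Conservation of mass forces $\eta$ to vanish wherever $\RE\psi$ is locally bounded away from zero (Lemma \ref{lem:exact}). We call the solutions of \eqref{eq:SLc} \emph{one-sided solutions}; see Definition \ref{def:os}.

\begin{thm}[Global well-posedness]\label{thm:2}
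For every $\psi_0\in H^1(\T)$ with $\RE\psi_0\ge0$ there is a unique global one-sided solution. It satisfies $\d_t\rho+\diver J=0$ and
\begin{equation}\label{eq:enin}
E(\psi(t))+\int_0^t\!\!\int_\T\frac{|J|^2}{\rho}\le E(\psi_0),\qquad t\ge0 .
\end{equation}
Two solutions whose data have $H^1$ norm at most $R$ satisfy
\begin{equation}\label{eq:stab}
\|\psi_1(t)-\psi_2(t)\|_{L^2}\le e^{C(R)t}\|\psi_1(0)-\psi_2(0)\|_{L^2},
\end{equation}
where $C(R)$ does not depend on $\tau$.
\end{thm}

The initial density is an arbitrary density of finite energy, and it may vanish on open sets. The data considered in \cite{AMZ} satisfy $\|\d_x\psi_0\|_{L^2}<\|\psi_0\|_{L^2}$. Hence they lie in a half-plane, and they are covered after a constant rotation.

\subsection{Main result: relaxation-time limit across vacuum}

Let $\bar\mu=-\Delta\sqrt{\bar\rho}/(2\sqrt{\bar\rho})+\bar W$ denote the chemical potential of the limit, set equal to zero on its vacuum.

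\begin{thm}[Relaxation-time limit]\label{thm:3}
Let $\psi_{0,\tau}$ be bounded in $H^1$, with $\RE\psi_{0,\tau}\ge0$ and $|\psi_{0,\tau}|\to\sqrt{\rho_0}$ in $L^2$. Let $(\psi_\tau,\eta_\tau)$ be the one-sided solutions, and let $0<t_0<T<\infty$. Then the whole family converges as $\tau\to0$, in the following sense.
\begin{itemize}
\item[(1)] $\sqrt{\rho_\tau}\to\sqrt{\bar\rho}$ in $C([0,T];L^2)$, and $J_\tau\rightharpoonup\bar J$ in $L^2(0,T;L^{3/2})$.
\item[(2)] $\psi_\tau\to\sqrt{\bar\rho}$ in $C([t_0,T];L^2)$, and $\tau^{-1}\rho_\tau^{1/4}S_\tau\to-\bar\rho^{1/4}\bar\mu$ in $L^2((t_0,T)\times\T)$.
\item[(3)] $\eta_\tau((t_0,T)\times\T)\to0$.
\item[(4)] Suppose that $d=1$, or that the data are prepared. Then $\RE\psi_\tau\to\sqrt{\bar\rho}$ uniformly on $[t_0,T]\times\T$. For every open set $O\Subset\{t>0,\ \bar\rho>0\}$ and all small $\tau$, we have $\eta_\tau=0$ in $O$, and $(\rho_\tau,J_\tau)$ is a weak solution of \eqref{eq:QHD} in $O$.
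\end{itemize}
\end{thm}

\begin{rem}
Prepared data may contain vacuum. For instance, let $p=0$ and $u_0=w^4$ with $w$ smooth and real, and put $\beta_0=\frac12\Delta u_0-V_0u_0$. Since $\beta_0^2/u_0$ is bounded and $|x-\arctan x|\le x^2$, the data $u_0+i\tau\beta_0$ satisfy \eqref{eq:prep}.

If $\mathcal C$ is smooth, then by Lemma \ref{lem:layer} the solution of \eqref{eq:SL} with smooth positive data and an arbitrary smooth phase enters the half-plane, and becomes prepared, within a time $O(\tau)$. From then on Theorems \ref{thm:2} and \ref{thm:3} apply.
\end{rem}

\begin{rem}[What is not proved]
We do not prove that $\eta_\tau$ vanishes everywhere, and we do not claim the momentum equation on its support. So, beyond $T_*$, Theorem \ref{thm:3} concerns the continuation \eqref{eq:SLc} and not arbitrary weak solutions of \eqref{eq:QHD}.

Some selection is necessary. As in the example of \cite{JM}, take $p=0$ and $\rho=\mathcal C=\cos^2(2\pi x_1)$, $J=0$. This is a weak solution of \eqref{eq:QHD} for every $\tau$. It is not an entropy solution of \eqref{eq:QDD}, since $\Delta\sqrt\rho$ is not a function.

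Whether $T_*=\infty$ for all smooth positive data is a question going back to \cite{BLS}, and we do not settle it. Unlike \cite{AMZ,Z}, we give no rate of convergence.
\end{rem}

\subsection{Outline of the paper}
Section \ref{sec:def} contains the definitions and three inequalities. Theorem \ref{thm:2} is proved in Section \ref{sec:gwp}, and the uniform bounds in Section \ref{sec:unif}. Section \ref{sec:ent} deals with the limiting equation. Theorems \ref{thm:3} and \ref{thm:1} are completed in Section \ref{sec:lim}. The initial layer is treated in the Appendix.

\section{Definitions and preliminaries}\label{sec:def}

We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, and $\langle\psi_1,\psi_2\rangle=\RE\int\psi_1\psi_2^*\,dx$. We set $x_\pm=\max\{\pm x,0\}$. Constants may depend on $f$ and $\mathcal C$. The subscript $\eps$ denotes convolution with a nonnegative mollifier in $(t,x)$. We always use the notation
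\[
u=|\psi|=\sqrt\rho,\qquad \psi=a+ib,\qquad s=S/\tau .
\]
Products of $S$ or $W$ with a quantity that vanishes at vacuum are set to zero there.

By polar factorization \cite{AM}, every $\psi\in H^1$ satisfies
\begin{equation}\label{eq:polar}
\RE(\nabla\psi^*\otimes\nabla\psi)=\nabla u\otimes\nabla u+\tau^2\,J\otimes J/\rho\quad\text{a.e.},
\end{equation}
and all three terms vanish a.e.\ on $\{u=0\}$. The chain rule therefore applies to Lipschitz functions on the closed half-plane that are smooth away from the origin. In particular, if $a\ge0$ then
\begin{equation}\label{eq:Js}
\chi(u)J=\nabla\big(\chi(u)\rho s\big)-s\nabla\big(\chi(u)\rho\big)
\end{equation}
for $\chi\in C_c^1([0,\infty))$, and by approximation for $\chi=1$.

\begin{defn}[Vacuum-free solutions]
A vacuum-free solution on $[0,T)$ is a solution $\psi=ue^{iS}\in C([0,T);H^2)\cap C^1([0,T);L^2)$ of \eqref{eq:SL}, with $u>0$ and $S$ real and continuous on $[0,T)\times\T$.
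\end{defn}

Near a nonvanishing $\psi_0\in H^2$ we have $S=S_0+\Arg(\psi/\psi_0)$, so the nonlinearity of \eqref{eq:SL} is locally Lipschitz in the algebra $H^2$. The contraction principle then gives a unique maximal vacuum-free solution. It satisfies
\begin{equation}\label{eq:madeq}
\d_t\rho+\diver(\rho\nabla s)=0,\qquad
\Delta u=2(s+W)u+\tau^2u|\nabla s|^2+2\tau^2u\,\d_ts .
\end{equation}
Hence it solves \eqref{eq:QHD} with $J=\rho\nabla s$, and \eqref{eq:enin} holds with equality.

\begin{defn}[One-sided solutions]\label{def:os}
A one-sided solution on $[0,T]$ is a function $\psi\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ such that $\RE\psi\ge0$, the norm $\|\psi(t)\|_2$ is constant, and $\eta:=\d_t\psi-\mathcal F_\tau(\psi)$ is a nonnegative distribution on $(0,T)\times\T$.
\end{defn}

\begin{defn}[Entropy solutions]\label{def:ent}
We say that $\rho=u^2$ is an entropy solution of \eqref{eq:QDD} on $[0,T]$ if $0\le u\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$, the norm $\|u(t)\|_2$ is constant, and there is $g\in L^2((0,T)\times\T)$, vanishing on $\{u=0\}$, such that
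\begin{equation}\label{eq:ent}
\beta:=\tfrac12\Delta u-Wu=\sqrt u\,g,\qquad
\nu:=\d_tu+\tfrac12\Delta\beta-g^2-W\beta\ge0
\end{equation}
in distributions.
\end{defn}

The idea of characterizing solutions by an inequality together with conservation of mass is taken from \cite{MSS}, which treats \eqref{eq:QDD} with $W=0$.

By \eqref{eq:H} we have $|f'(\rho)|\le C(1+|\log\rho|)$, so $|f(\rho)|\le C(1+u^3)$. Since $\|u\|_3^3\le C\|u\|_2^{3/2}\|u\|_{H^1}^{3/2}$, mass and energy control $\|\psi\|_{H^1}$.

\begin{lem}\label{lem:W}
On the ball of radius $R$ in $H^1$, the maps taking $\psi$ to $W\psi$, $Wu$ and $W\sqrt u$ are bounded in $L^4$, and continuous from $L^2$ to $L^4$. Moreover,
\begin{equation}\label{eq:W}
\int u_1u_2(W_1-W_2)^2\,dx\le C(R)\|u_1-u_2\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
On this ball, convergence in $L^2$ implies convergence in $L^5$, and hence uniform convergence of $V$. The first claim follows because $|f'(u^2)|(\sqrt u+u)\le C(1+u^{5/4})$.

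For \eqref{eq:W}, in the spirit of the Cazenave--Haraux inequality \cite{CH}, we have
\[
\sqrt{u_1u_2}\,|f'(\rho_1)-f'(\rho_2)|\le2L\sqrt{u_1u_2}\,|\log(u_1/u_2)|\le2L|u_1-u_2|.
\]
Also $\|u_1u_2\|_3\le CR^2$ and $\|V_1-V_2\|_3\le C\|\rho_1-\rho_2\|_{3/2}\le CR\|u_1-u_2\|_2$. H\"older's inequality concludes the proof.
\end{proof}

\begin{lem}[Monotonicity]\label{lem:mono}
Let $\psi_j=u_je^{iS_j}$, $j=1,2$, have $H^1$ norm at most $R$, and let the phases be bounded with $|S_1-S_2|\le\pi$. Put $G_j=-\frac i\tau(s_j+W_j)\psi_j$. Then
\[
2\langle G_1,\psi_2\rangle+2\langle\psi_1,G_2\rangle\ge\int u_1u_2\frac{\sin^2(S_1-S_2)}{\tau^2}\,dx-C(R)\|\psi_1-\psi_2\|_2^2 .
\]
\end{lem}

\begin{proof}
With $\theta=S_1-S_2$, the left-hand side equals
\[
2\int u_1u_2\Big(\frac\theta\tau+W_1-W_2\Big)\frac{\sin\theta}{\tau}\,dx .
\]
Now use $\theta\sin\theta\ge\sin^2\theta$, the inequality $2x^2+2xy\ge x^2-y^2$, and \eqref{eq:W}.
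\end{proof}

The next lemma is a truncated form of the inequalities obtained by integration by parts in \cite{JM,GST,MSS}. Its first assertion is the estimate of Lions and Villani \cite{LV}.

\begin{lem}\label{lem:coer}
Let $0\le u\in H^2(\T)$, and let $q=|\nabla u|^2/u$, with $q=0$ on $\{u=0\}$. Then $q\in L^2$. Let $\delta\ge0$ be such that $\min u+\delta>0$, and put $\vartheta=\delta/(u+\delta)$. Then
\begin{equation}\label{eq:coer}
\int\frac{\Delta u\,(\Delta u+\vartheta q)}{u+\delta}\,dx\ge c\int\frac{|\nabla^2u|^2+q^2}{u+\delta}\,dx
\end{equation}
for an absolute constant $c>0$.
\end{lem}

\begin{proof}
All integrations by parts below extend from smooth functions to $H^2\subset W^{1,4}\cap C^0$ by density. Let $\kappa>0$. Integrating the divergence of $|\nabla u|^2\nabla u/(u+\kappa)$ gives $\||\nabla u|^2/(u+\kappa)\|_2\le C\|\nabla^2u\|_2$. Hence $q\in L^2$.

Put $A=\nabla^2u$ and $P=\nabla u\otimes\nabla u/u$, and define
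\begin{equation}\label{eq:m}
m_\kappa(u)=\frac{u}{(u+\kappa)(u+\delta)},\qquad m(u)=\frac1{u+\delta}.
\end{equation}
We have $m_\kappa\le m$ and $|um_\kappa'|\le m$. As $\kappa\to0$, we have $m_\kappa\to m$ and $um_\kappa'\to(\vartheta-1)m$ on $\{u>0\}$. On $\{u=0\}$, $A=0$ a.e.

Integrate the divergences of $m_\kappa(\Delta u\nabla u-A\nabla u)$ and of $u^{-1}m_\kappa|\nabla u|^2\nabla u$, and let $\kappa\to0$. Dominated convergence gives
\begin{align*}
&\int m\big[(\Delta u)^2-|A|^2+(\vartheta-1)(q\Delta u-A:P)\big]=0,\\
&\int m\big[q\Delta u+2A:P+(\vartheta-2)q^2\big]=0 .
\end{align*}
Subtract the first identity and $\frac23$ of the second from the left-hand side of \eqref{eq:coer}. It becomes
\[
\int m\Big[|A|^2+A:\Big(\frac q3\,\mathrm{Id}+\Big(\vartheta-\frac73\Big)P\Big)+\frac23(2-\vartheta)q^2\Big].
\]
The matrix paired with $A$ has squared norm $q^2[(2-\vartheta)^2+\frac{d-1}9]$. For $0\le\vartheta\le1$,
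\[
\tfrac23(2-\vartheta)-\tfrac14(2-\vartheta)^2-\tfrac1{18}\ge\tfrac5{18}.
\]
So the bracket is bounded below by $c(|A|^2+q^2)$.
\end{proof}

\section{Global well-posedness of one-sided solutions}\label{sec:gwp}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Stability and uniqueness.} Let $\psi_1,\psi_2$ be one-sided solutions, and let $G_j$ be as in Lemma \ref{lem:mono}. Then $G_j\in L^\infty_tL^2_x$. We mollify both equations. The operator $i\Delta$ is skew-adjoint, and $\eta_{1,\eps}a_{2,\eps}+\eta_{2,\eps}a_{1,\eps}\ge0$. Therefore
\[
\frac d{dt}\langle\psi_{1,\eps},\psi_{2,\eps}\rangle\ge\langle G_{1,\eps},\psi_{2,\eps}\rangle+\langle\psi_{1,\eps},G_{2,\eps}\rangle .
\]
Let $\eps\to0$. Both masses are constant and $|S_1-S_2|\le\pi$, so Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:gr}
\frac d{dt}\|\psi_1-\psi_2\|_2^2=-2\frac d{dt}\langle\psi_1,\psi_2\rangle\le C\|\psi_1-\psi_2\|_2^2
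\end{equation}
in distributions. The constant depends only on the $L^\infty_tH^1_x$ norms. This proves uniqueness. It also proves \eqref{eq:stab}, once \eqref{eq:enin} is known.

\emph{Approximate solutions.} We use the fractional step method of Antonelli and Marcati \cite{AM}, with a reflection added before each collision step. Here $\tau$ is fixed, and constants may depend on it.

For every $H^1$ datum, the collisionless equation
\begin{equation}\label{eq:NLS}
\tau\d_t\psi=\tfrac i2\Delta\psi-iW\psi
\end{equation}
has a solution in $L^\infty_tH^1_x\cap W^{1,\infty}_tH^{-1}_x$, with constant mass and $E(\psi(t))\le E(\psi(0))$ for all $t$. Indeed, its Fourier--Galerkin approximations conserve mass and energy. A subsequence converges in $C_tL^2_x$, and Lemma \ref{lem:W} identifies the limit. Testing with $\varphi\psi$, for $\varphi$ real and smooth, gives the continuity equation.

Let $0<h<\tau^2$, $\lambda=h/\tau^2$ and $t_n=nh$. On $[t_{n-1},t_n)$ let $\psi^h$ be such a solution of \eqref{eq:NLS}, starting from $\psi_0$ when $n=1$. If $\psi^h(t_n^-)=a+ib$, we set
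\[
\tilde\psi_n=|a|+ib=ue^{i\tilde S_n},\quad|\tilde S_n|\le\frac\pi2,\qquad \psi^h(t_n)=ue^{i(1-\lambda)\tilde S_n}.
\]
The reflection preserves $|\psi|$ and $|\nabla\psi|$. The second operation preserves $\rho$ and multiplies the current by $1-\lambda$. So the mass is constant and, by \eqref{eq:polar},
\begin{equation}\label{eq:disc}
E(\psi^h(t))+\Big(1-\frac\lambda2\Big)h\sum_{0<t_n\le t}\int\frac{|J^h|^2}{\rho^h}(t_n^-)\,dx\le E(\psi_0).
\end{equation}

\emph{Compactness.} The density $\rho^h$ has no jumps. It satisfies the continuity equation and is bounded in $L^\infty_tW^{1,3/2}_x$, so it is precompact in $C([0,T];L^1)$. The imaginary part $b^h$ is bounded in $H^1$, and its jumps are $O(h)$ in $L^2$. Hence $\|b^h(t)-b^h(t')\|_{H^{-1}}\le C(|t-t'|+h)$.

Along a subsequence, therefore, both $b^h$ and $|a^h|=(\rho^h-(b^h)^2)^{1/2}$ converge in $L^2$, locally uniformly in time, to continuous limits. For $t\in[t_n,t_{n+1})$ we also have
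\[
\|a^h_-(t)\|_2\le\|\psi^h(t)-\psi^h(t_n)\|_2\le C\sqrt h .
\]
Thus $\psi^h\to\psi$ in $L^\infty(0,T;L^2)$ for every $T$. The limit is continuous in $L^2$, has constant mass, and satisfies $\RE\psi\ge0$.

\emph{The equation.} The jump at $t_n$ is
\[
\psi^h(t_n)-\psi^h(t_n^-)=2a^h_-(t_n^-)-\frac{ih}{\tau^2}\tilde S_n\tilde\psi_n+O(h^2)\quad\text{in }L^2 .
\]
The first term is nonnegative. The map $z\mapsto z\Arg z$ is Lipschitz on the half-plane, so the Riemann sums formed with the second term converge to $-i\tau^{-2}S\psi$ in distributions. Hence $\d_t\psi-\mathcal F_\tau(\psi)\ge0$.

For each $t$, weak convergence in $H^1$ and strong convergence in $L^2$ imply weak convergence of the currents. This gives the continuity equation. Finally, \eqref{eq:enin} follows from \eqref{eq:disc}, Fatou's lemma, and the lower semicontinuity of $E$ and of the convex functional $\int|J|^2/\rho$.
\end{proof}

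\begin{lem}\label{lem:exact}
Let $\psi$ be a one-sided solution with $a\ge c>0$ a.e.\ in an open set $O\subset(0,T)\times\T$. Then $\eta=0$ in $O$, and \eqref{eq:QHD} holds in $\mathcal D'(O)$, with the quantum term written as in \eqref{eq:QDD}.
\end{lem}

\begin{proof}
We have $\frac12\frac d{dt}\|\psi_\eps\|_2^2=\langle G_\eps,\psi_\eps\rangle+\int\eta_\eps a_\eps$. The mass is constant and $\langle G,\psi\rangle=0$, so $\eta_\eps a_\eps\to0$ in $L^1_{loc}$. Thus $\eta=0$ in $O$.

Put $\Phi=s+W$. On compact subsets of $O$, the mollified equation gives
\begin{multline*}
\tau\d_t\IM(\psi_\eps^*\nabla\psi_\eps)+\diver\RE(\nabla\psi_\eps^*\otimes\nabla\psi_\eps)-\tfrac14\nabla\Delta|\psi_\eps|^2\\
=2\RE\big((\Phi\psi)_\eps^*\nabla\psi_\eps\big)-\nabla\RE\big(\psi_\eps^*(\Phi\psi)_\eps\big).
\end{multline*}
The right-hand side tends to $\Phi\nabla\rho-\nabla(\Phi\rho)$, which equals $-J-\nabla p-\rho\nabla V$ by \eqref{eq:Js}. We conclude by \eqref{eq:polar}.
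\end{proof}

\section{Uniform estimates in $\tau$}\label{sec:unif}

We begin with the unconstrained equation. The positive and negative parts of the phase are controlled by different arguments.

\begin{proof}[Proof of Theorem \ref{thm:1}(1)]
We drop the index $\tau$. The energy bounds $\psi$ in $H^1$, and hence $Wu$ in $L^2$. Fix $T'<\min\{T,T_\tau\}$.

\emph{The time derivative.} For small $h$ we have $|S(t+h)-S(t)|\le\pi$ on $[0,T']\times\T$, by uniform continuity. Apply Lemma \ref{lem:mono} to $\psi_1=\psi(\cdot+h)$ and $\psi_2=\psi$. Gronwall's lemma gives
\[
\|\psi_1(t)-\psi_2(t)\|_2^2+\int_0^t\!\!\int u_1u_2\frac{\sin^2(S_1-S_2)}{\tau^2}\le e^{Ct}\|\psi(h)-\psi(0)\|_2^2 .
\]
Divide by $h^2$ and let $h\to0$, using $S\in C^1_tL^2_x$. We obtain
\begin{equation}\label{eq:dt}
\|\d_t\psi(t)\|_2^2+\int_0^t\|u\,\d_ts\|_2^2\le K^2e^{Ct}.
\end{equation}
Note that $|\d_t\psi|^2=(\d_tu)^2+\tau^2u^2(\d_ts)^2$.

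\emph{The negative part of the phase.} By the continuity equation,
\[
\frac d{dt}\int\rho s_-^2=-2\int\rho s_-|\nabla s|^2-2\int\rho s_-\d_ts\le2\|us_-\|_2\|u\,\d_ts\|_2 .
\]
At $t=0$, \eqref{eq:SL} and \eqref{eq:prep} bound $\|us\|_2$. So \eqref{eq:dt} yields $\|us_-\|_2\le C$.

\emph{The positive part of the phase.} Let $X=\|us_+\|_2$. Testing the continuity equation with $s_+$ gives
\[
\|u\nabla s_+\|_2^2=2\int us_+\d_tu\le CX .
\]
Next multiply the second equation of \eqref{eq:madeq} by $us_+$. Discarding the terms $\tau^2\rho s_+|\nabla s|^2$ and $s_+|\nabla u|^2$, which have a good sign, we get
\[
2X^2\le\|\nabla u\|_2\|u\nabla s_+\|_2+2X\big(\|Wu\|_2+\tau\|\d_t\psi\|_2\big)\le CX^{1/2}+CX .
\]
Hence $X\le C$.

\emph{Conclusion.} We have shown $\|us\|_2\le C$. Equation \eqref{eq:SL} gives
\[
\tfrac12\|\Delta\psi\|_2\le\|us\|_2+\|Wu\|_2+\tau\|\d_t\psi\|_2\le C,
\]
and $\|u\nabla s\|_2^2=2\int us\,\d_tu\le C$. This proves \eqref{eq:unif}.

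Suppose $T_\tau<\infty$. By \eqref{eq:unif} and interpolation, $\psi(t)$ converges uniformly as $t\to T_\tau$. If the limit had no zero, $S$ would converge uniformly too, and $(s+W)\psi$ would be bounded in $H^2$. Duhamel's formula would then give convergence in $H^2$, and the solution could be continued. So the limit has a zero.
\end{proof}

We turn to one-sided solutions. Put $\beta=b/\tau$ and $g=\sqrt u\,\sin S/\tau$, so that $\beta=\sqrt u\,g$. The real and imaginary parts of \eqref{eq:SLc} are
\begin{equation}\label{eq:ab}
\d_ta=-\tfrac12\Delta\beta+s\beta+W\beta+\eta,\qquad \tau\d_tb=\tfrac12\Delta a-(s+W)a .
\end{equation}
Since $|S|\le\frac\pi2$, we have
\begin{equation}\label{eq:elem}
g^2\le s\beta\le us^2\le\tfrac\pi2s\beta,\qquad s\beta+W\beta\ge\tfrac12s\beta-\tfrac12uW^2 .
\end{equation}

\begin{prop}\label{prop:os}
Let $\psi$ be a one-sided solution with $\|\psi_0\|_{H^1}\le R$. For $0\le t_1<t_2$,
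\begin{equation}\label{eq:inta}
\int a(t_2)-\int a(t_1)=\int_{t_1}^{t_2}\!\!\int(s\beta+W\beta)+\eta((t_1,t_2)\times\T)\ge-C(R)(t_2-t_1),
\end{equation}
and
\begin{equation}\label{eq:us2}
\int_0^T\!\!\int us^2\le C(R)(1+T).
\end{equation}
If \eqref{eq:prep} holds, then $\|a\|_{L^\infty(0,T;H^2)}\le C(K,T)$.
\end{prop}

\begin{proof}
Integrate the first equation of \eqref{eq:ab}. Then \eqref{eq:inta} and \eqref{eq:us2} follow from \eqref{eq:elem}, Lemma \ref{lem:W} and $0\le\int a\le\|\psi_0\|_2$.

Assume \eqref{eq:prep}, and let $F_0=\mathcal F_\tau(\psi_0)$. The constant function $\psi_0$ solves \eqref{eq:SL} with the source $-F_0$, and $\langle F_0,\psi_0\rangle=0$. The argument for \eqref{eq:gr} therefore gives
\[
\frac d{dt}\|\psi-\psi_0\|_2^2\le C\|\psi-\psi_0\|_2^2+2\langle F_0,\psi-\psi_0\rangle .
\]
Thus $\|\psi(h)-\psi_0\|_2\le Ch$ for $h\le1$. Applying \eqref{eq:stab} to $\psi(\cdot+h)$ and $\psi$, we find $\|\d_t\psi\|_2\le C$ a.e.\ on $(0,T)$.

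Now \eqref{eq:inta} gives $\int us^2\,dx\le C$ for a.e.\ $t$. The second equation of \eqref{eq:ab} shows that $a(t)\in H^2$, with
\[
\|a\|_{H^2}\le C+C\|sa\|_2\le C+C\|a\|_\infty^{1/2}\le C+C\|a\|_{H^2}^{1/2}.\qedhere
\]
\end{proof}

\section{Entropy solutions of the limiting equation}\label{sec:ent}

The next proposition adapts results of \cite{F,MSS} to Definition \ref{def:ent}. We give a direct proof.

\begin{prop}\label{prop:ent}
An entropy solution is determined by its initial datum. It solves \eqref{eq:QDD} in distributions, and $\nu=0$ in \eqref{eq:ent}.
\end{prop}

\begin{proof}
Since $\sqrt u\in L^\infty_tL^{12}_x$, both $\beta$ and $\Delta u$ belong to $L^2_tL^{12/7}_x$. So $\nabla u\in L^2_tL^4_x$. By Lemma \ref{lem:W},
\[
\beta,\,W\beta\in L^2_tL^{4/3}_x,\qquad u,\,Wu\in L^\infty_tL^4_x .
\]
These bounds justify the limits of products taken below. The product rule also shows that the current in \eqref{eq:QDD} is
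\begin{equation}\label{eq:Jbar}
\bar J=\nabla(u\beta)-2\beta\nabla u .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\beta_\eps^2\le u_\eps(g^2)_\eps .
\end{equation}

\emph{Uniqueness.} For two entropy solutions, \eqref{eq:ent} gives
\begin{align*}
\frac d{dt}\int u_{1,\eps}u_{2,\eps}\ge{}&\int\big[(g_1^2)_\eps u_{2,\eps}+(g_2^2)_\eps u_{1,\eps}-2\beta_{1,\eps}\beta_{2,\eps}\big]\\
&+\sum_{j\ne k}\int\big[(W_j\beta_j)_\eps u_{k,\eps}-\beta_{j,\eps}(W_ku_k)_\eps\big].
\end{align*}
The first integrand is nonnegative by \eqref{eq:CS}, so Fatou's lemma applies to it. With $Y=g_1\sqrt{u_2}-g_2\sqrt{u_1}$, we get
\[
\frac d{dt}\int u_1u_2\ge\int\big[Y^2+\sqrt{u_1u_2}\,(W_1-W_2)Y\big]\ge-C\|u_1-u_2\|_2^2 ,
\]
by \eqref{eq:W}. The masses are constant, so Gronwall's lemma gives uniqueness.

\emph{The equation.} Put $Q_\eps=u_\eps(g^2+\nu)_\eps-\beta_\eps^2$. Then $Q_\eps\ge u_\eps\nu_\eps\ge0$, and
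\[
\d_tu_\eps^2+\diver\big(\nabla(u_\eps\beta_\eps)-2\beta_\eps\nabla u_\eps\big)=2Q_\eps+2\big[u_\eps(W\beta)_\eps-\beta_\eps(Wu)_\eps\big].
\]
The bracket tends to zero in $L^1_{loc}$. Integrating and using the conservation of mass, we see that $Q_\eps\to0$ in $L^1_{loc}$ as well. By \eqref{eq:Jbar}, equation \eqref{eq:QDD} follows.

\emph{Absence of defect.} Let $\delta>0$, $U=u_\eps+\delta$ and $\omega=\delta/U$. Double integrals are taken over $(t_1,t_2)\times\T$, with $0<t_1<t_2<T$. Since $\Delta u=2\sqrt u\,(g+W\sqrt u)$, arguing as for \eqref{eq:CS} shows that $\iint(\Delta U)^2/U\le C$, uniformly in $\eps$ and $\delta$. Apply Lemma \ref{lem:coer} to the positive function $U$, with truncation parameter zero. Together with \eqref{eq:CS}, this yields
\[
\iint|\beta_\eps\Delta\omega|\le\iint\frac{\omega|\beta_\eps|}{U}\Big(|\Delta U|+\frac{2|\nabla U|^2}{U}\Big)\le C\Big(\iint\omega^2(g^2)_\eps\Big)^{1/2}.
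\]
Multiply the mollified equation by $\omega$, and use $1\le\omega+u_\eps/\delta$. We obtain
\begin{align*}
\iint\nu_\eps\le{}&\int\delta\log\Big(1+\frac{u_\eps(t_2)}\delta\Big)+C\Big(\iint\omega^2(g^2)_\eps\Big)^{1/2}\\
&+\iint\omega|W\beta|_\eps+\frac1\delta\iint Q_\eps .
\end{align*}
Let $\eps\to0$ and then $\delta\to0$. The right-hand side tends to zero, because $g=0$ on $\{u=0\}$.
\end{proof}

For the unconstrained equation the phase may exceed $\pi$, and the inequality in \eqref{eq:ent} cannot be read off from \eqref{eq:ab}. We recover it from the regularity of the limit.

\begin{prop}\label{prop:H2}
Let $0\le u\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$, and suppose that $u^2$ solves \eqref{eq:QDD} in distributions. Then $u^2$ is an entropy solution.
\end{prop}

\begin{proof}
The mass is constant. Put $\beta=\frac12\Delta u-Wu$. Both $\beta$ and $\d_tu$ vanish a.e.\ on $\{u=0\}$. By \eqref{eq:Jbar}, for a.e.\ $t$ and every $\zeta\in H^2$,
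\begin{equation}\label{eq:weak}
2\int u\,\d_tu\,\zeta=-\int\beta\,(u\Delta\zeta+2\nabla u\cdot\nabla\zeta)=-\int\beta\,\big(\Delta(u\zeta)-\zeta\Delta u\big).
\end{equation}

First choose $\zeta=\int_u^\infty m_\kappa(r)r^{-1}dr$, with $m_\kappa$ as in \eqref{eq:m} and $\delta>0$. Then $0\le u\zeta\le1$, and the right-hand side of \eqref{eq:weak} equals $\int\beta[m_\kappa\Delta u+(m_\kappa+um_\kappa')q]$. Letting $\kappa\to0$, we find
\[
\int\frac{(\frac12\Delta u-Wu)(\Delta u+\vartheta q)}{u+\delta}\le2\|\d_tu\|_1 .
\]
Apply Lemma \ref{lem:coer} and Young's inequality, and then let $\delta\to0$. This gives
\begin{equation}\label{eq:fin}
\int_{\{u>0\}}\frac{|\nabla^2u|^2+q^2}{u}\le C\|\d_tu\|_1+C\int uW^2\le C .
\end{equation}
In particular $g=\beta/\sqrt u\in L^\infty_tL^2_x$.

Next choose $\zeta=\varphi/(u+\delta)$, with $\varphi$ smooth. Then $u\zeta=H(u)\varphi$, where $H(u)=u/(u+\delta)$. The functions $uH'$ and $u^2H''$ are uniformly bounded, and they tend to zero pointwise as $\delta\to0$. The terms of \eqref{eq:weak} that contain $H'$ or $H''$ are dominated by $C|\beta|(|\nabla u|+|\Delta u|+q)/u$. This is integrable by \eqref{eq:fin}, so those terms vanish in the limit. What remains is
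\[
\d_tu=-\tfrac12\Delta\beta+\frac{\beta\Delta u}{2u}=-\tfrac12\Delta\beta+g^2+W\beta .\qedhere
\]
\end{proof}

\section{Relaxation-time limit}\label{sec:lim}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We omit the index $\tau$, and mark limits with a bar.

\emph{Compactness.} By \eqref{eq:enin}, $u$ is bounded in $L^\infty_tH^1_x$ and $J/u$ is bounded in $L^2_{t,x}$. The continuity equation then makes $\rho$ precompact in $C([0,T];L^1)$. Using also \eqref{eq:us2}, we find a subsequence along which, for every $T$,
\[
u\to\bar u\ \text{ in }C([0,T];L^2),\qquad g\rightharpoonup g_*,\quad J/u\rightharpoonup\Lambda\ \text{ in }L^2((0,T)\times\T).
\]
Put $\bar g=g_*\mathbf 1_{\{\bar u>0\}}$ and $\bar\beta=\sqrt{\bar u}\,\bar g$. By Lemma \ref{lem:W}, $\beta\rightharpoonup\bar\beta$ and $W\beta=(W\sqrt u)g\rightharpoonup\bar W\bar\beta$.

\emph{Identification of the limit.} We have
\[
0\le u-a\le\tau^2us^2,\qquad|sa-\beta|\le C\tau us^2,\qquad|W|(u-a)\le\tau|W|u|s| .
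\]
By \eqref{eq:us2}, all three quantities tend to zero in $L^1_{t,x}$. The second equation of \eqref{eq:ab} therefore gives $\bar\beta=\frac12\Delta\bar u-\bar W\bar u$.

In the first equation we use $\eta\ge0$, $s\beta\ge g^2$ and weak lower semicontinuity. This gives the inequality in \eqref{eq:ent}. So $\bar u^2$ is an entropy solution with datum $\rho_0$. By Proposition \ref{prop:ent} it is unique, and the whole family $u$ converges. The choice $\psi_{0,\tau}=\sqrt{\rho_0}$ proves the existence of entropy solutions claimed in the Introduction.

\emph{The wave function.} Let $0<\kappa<t_0$ and $t\in[t_0,T]$. Averaging \eqref{eq:inta} over $t_1\in(t-\kappa,t)$, with $t_2=t$, we get
\[
\int(u-a)(t)\le\int u(t)-\frac1\kappa\int_{t-\kappa}^t\!\int u+\frac{C\tau^2}{\kappa}+C\kappa .
\]
Let $\tau\to0$ and then $\kappa\to0$. It follows that $u-a\to0$ in $C([t_0,T];L^1)$. Since $|\psi-u|^2=2u(u-a)$ and $u$ is bounded in $L^6$, we obtain $\psi\to\bar u$ in $C([t_0,T];L^2)$.

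\emph{The reaction and the phase.} Let $Q=(t_0,T)\times\T$. Since $\nu=0$,
\[
\int\bar u(T)-\int\bar u(t_0)=\iint_Q(\bar g^2+\bar W\bar\beta).
\]
Comparing this with \eqref{eq:inta}, we find
\[
\iint_Qg^2+\iint_Q(s\beta-g^2)+\eta(Q)\longrightarrow\iint_Q\bar g^2 .
\]
The lower limit of the first term is at least $\iint_Qg_*^2\ge\iint_Q\bar g^2$, and the other two terms are nonnegative. Hence those two terms tend to zero, and $g\to\bar g$ strongly in $L^2(Q)$. This proves (3).

Since $1\le S/\sin S\le2$, we have $(\sqrt u\,s-g)^2\le s\beta-g^2$. Thus $\sqrt u\,s\to\bar g=-\bar\rho^{1/4}\bar\mu$ in $L^2(Q)$, which completes (2).

\emph{The current.} Let $\chi\in C_c^1([0,\infty))$, and define $\Gamma$ by $\Gamma(0)=0$ and $\Gamma'(u)=\sqrt u\,(2\chi+u\chi')$. Identity \eqref{eq:Js} reads
\[
\chi(u)J=\nabla\big(\chi(u)u^{3/2}\cdot\sqrt u\,s\big)-\sqrt u\,s\,\nabla\Gamma(u).
\]
Here $\nabla\Gamma(u)$ converges weakly and $\sqrt u\,s$ converges strongly in $L^2(Q)$. So in $Q$,
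\[
\chi(\bar u)\,\bar u\Lambda=\nabla\big(\chi(\bar u)\bar u\bar\beta\big)-\bar\beta\,\big(2\chi(\bar u)+\bar u\chi'(\bar u)\big)\nabla\bar u .
\]
Take $\chi=1$ near the origin, replace it by $\chi(\cdot/k)$, and let $k\to\infty$. By \eqref{eq:Jbar}, $\bar u\Lambda=\bar J$. As $t_0$ is arbitrary and $J$ is bounded in $L^2_tL^{3/2}_x$, this completes (1).

\emph{Exactness.} The real part $a$ is bounded in $L^\infty_tH^1_x$. For prepared data it is bounded in $L^\infty(0,T;H^2)$, by Proposition \ref{prop:os}. In both cases of (4), interpolation with (2) gives $a\to\bar u$ uniformly on $[t_0,T]\times\T$. So $a\ge c>0$ on $O$ for small $\tau$, and Lemma \ref{lem:exact} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:1}]
Fix $T$, and consider a sequence $\tau\to0$ along which $\hat T_\tau=\min\{T,T_\tau\}$ converges to some $\hat T$. Extend $\psi_\tau$ to $[0,T]$ by keeping it constant after $\hat T_\tau$. By \eqref{eq:unif}, a subsequence converges in $C([0,T];H^{7/4})$, and hence uniformly. Since
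\[
\|\psi_\tau-u_\tau\|_2\le\|u_\tau S_\tau\|_2\le C\tau,
\]
the limit is a nonnegative function $u\in L^\infty_tH^2_x\cap W^{1,\infty}_tL^2_x$.

By \eqref{eq:polar} and \eqref{eq:unif}, we may pass to the limit in \eqref{eq:QHD} on $(0,\hat T)$. So $u^2$ solves \eqref{eq:QDD} there, and $J_\tau$ converges to its current. Propositions \ref{prop:H2} and \ref{prop:ent} give $u^2=\bar\rho$ on $[0,\hat T]$. This proves (2).

If (3) failed, we could arrange that $\hat T<T<T_*$. By (1), $\psi_\tau(T_\tau)$ would then have a zero. But it converges uniformly to $\sqrt{\bar\rho}(\hat T)$, which is bounded away from zero. This is a contradiction.

For fixed smooth data, apply the same arguments starting from the time $\tau r_0$ given by Lemma \ref{lem:layer}. That lemma also shows that $\rho_\tau=\rho_0+O(\tau)$ uniformly on $[0,\tau r_0]\times\T$.
\end{proof}

\appendix
\section{The initial layer}

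\begin{lem}\label{lem:layer}
Let $\mathcal C$, $\rho_0>0$ and $S_0$ be smooth. There are $r_0,C>0$, independent of $\tau$, such that the vacuum-free solution with datum $\sqrt{\rho_0}\,e^{iS_0}$ exists on $[0,\tau r_0]$ and satisfies there
\[
\|\log\rho_\tau-\log\rho_0\|_{H^4}+\|S_\tau-e^{-t/\tau^2}S_0\|_{H^6}\le C\tau .
\]
Moreover, the family $\psi_\tau(\tau r_0)$ is prepared.
\end{lem}

\begin{proof}
We use a weighted energy estimate, as in \cite{BDD}. The local solution is smooth. In the time variable $r=t/\tau$, the function $z=y+iS$, with $y=\log u$, satisfies
\[
\d_rz=\tfrac i2(\Delta z+\nabla z\cdot\nabla z)-\tfrac i\tau S-iW .
\]
For $|\alpha|\le8$ put $\xi=\psi\,\d^\alpha z$. Then
\[
\d_r\xi=\tfrac i2\Delta\xi-i(s+W)\xi-\tfrac i\tau\psi\,\d^\alpha S+\psi R_\alpha,
\]
where
\[
R_\alpha=\tfrac i2\d^\alpha(\nabla z\cdot\nabla z)-i\nabla z\cdot\nabla\d^\alpha z-i\d^\alpha W .
\]
The remainder $R_\alpha$ contains no derivative of order nine, so $\|R_\alpha\|_2\le C(\|z\|_{H^8})$. Consequently
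\[
\frac12\frac d{dr}\int\rho|\d^\alpha z|^2+\frac1\tau\int\rho(\d^\alpha S)^2\le C(\|z\|_{H^8}).
\]
The equation
\begin{equation}\label{eq:y}
\d_ry=-\tfrac12\Delta S-\nabla y\cdot\nabla S
\end{equation}
does not contain $\tau$. A continuity argument therefore gives $r_0>0$, independent of $\tau$, such that $\|y-y(0)\|_\infty\le1$ and $\|z\|_{H^8}\le C$ on $[0,r_0]$. In particular the solution exists up to $r_0$.

The phase satisfies
\[
\d_rS+S/\tau=B,\qquad B=\tfrac12(\Delta y+|\nabla y|^2-|\nabla S|^2)-W,
\]
and $B$ is bounded in $H^6$. Thus $\|S-e^{-r/\tau}S_0\|_{H^6}\le C\tau$. Integrating \eqref{eq:y} gives the estimate on $\log\rho_\tau$.

On $[r_0/2,r_0]$ we now have
\[
\|S\|_{H^6}+\|\d_ry\|_{H^4}\le C\tau,\qquad\|\d_rS\|_{H^6}\le C .
\]
Hence $\|\d_rB\|_2\le C\tau$ on this interval. Differentiating the equation for $S$ in $r$, we find $\|\d_rS(r_0)\|_2\le C(e^{-r_0/(2\tau)}+\tau^2)\le C\tau$. Therefore $\|\d_t\psi\|_2=\tau^{-1}\|\psi\,\d_rz\|_2\le C$ at $t=\tau r_0$, which gives \eqref{eq:prep}.
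\end{proof}

\begin{thebibliography}{99}

\bibitem{ACLS} P. Antonelli, G. Cianfarani Carnevale, C. Lattanzio, S. Spirito, \emph{Relaxation limit from the quantum Navier--Stokes equations to the quantum drift-diffusion equation}, J. Nonlinear Sci. 31 (2021); arXiv:2011.15054.

\bibitem{AM} P. Antonelli, P. Marcati, \emph{On the finite energy weak solutions to a system in quantum fluid dynamics}, Comm. Math. Phys. 287 (2009), 657--686.

\bibitem{AMZ} P. Antonelli, P. Marcati, H. Zheng, \emph{The time-relaxation limit for weak solutions to the quantum hydrodynamics system}, arXiv:2412.16800.

\bibitem{AMZ2} P. Antonelli, P. Marcati, H. Zheng, \emph{Initial layer analysis of relaxation-time limit of the collisional QHD}, arXiv:2607.03773.

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, \emph{On the well-posedness for the Euler--Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007), 1499--1579.

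\bibitem{BLS} P. Bleher, J. Lebowitz, E. Speer, \emph{Existence and positivity of solutions of a fourth-order nonlinear PDE describing interface fluctuations}, Comm. Pure Appl. Math. 47 (1994), 923--942.

\bibitem{CH} T. Cazenave, A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. 2 (1980), 21--51.

\bibitem{CF} Q. Chauleur, E. Faou, \emph{Around plane waves solutions of the Schr\"odinger--Langevin equation}, arXiv:2111.01487.

\bibitem{F} J. Fischer, \emph{Uniqueness of solutions of the Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models}, Comm. Partial Differential Equations 38 (2013), 2004--2047.

\bibitem{GST} U. Gianazza, G. Savar\'e, G. Toscani, \emph{The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation}, Arch. Ration. Mech. Anal. 194 (2009), 133--220.

\bibitem{JLM} A. J\"ungel, H.-L. Li, A. Matsumura, \emph{The relaxation-time limit in the quantum hydrodynamic equations for semiconductors}, J. Differential Equations 225 (2006), 440--464.

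\bibitem{JMR} A. J\"ungel, M. C. Mariani, D. Rial, \emph{Local existence of solutions to the transient quantum hydrodynamic equations}, Math. Models Methods Appl. Sci. 12 (2002), 485--495.

\bibitem{JM} A. J\"ungel, D. Matthes, \emph{The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. 39 (2008), 1996--2015.

\bibitem{K} M. D. Kostin, \emph{On the Schr\"odinger--Langevin equation}, J. Chem. Phys. 57 (1972), 3589--3591.

\bibitem{LT} C. Lattanzio, A. E. Tzavaras, \emph{From gas dynamics with large friction to gradient flows describing diffusion theories}, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{LV} P.-L. Lions, C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1537--1541.

\bibitem{MSS} D. Matthes, G. Savar\'e, A. Schlichting, \emph{Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida--Lebowitz--Speer--Spohn) equation}, arXiv:2608.16792.

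\bibitem{Z} H. Zheng, \emph{Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus}, arXiv:2602.21804.

\end{thebibliography}

\end{document}
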